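\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\We}{\mathcal{W}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\iso}{\mathfrak{iso}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\db}{\overline{\partial}}

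\begin{document}

\title{Stability of transversely K\"{a}hler foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Deformation theory, transversely K\"{a}hler foliations, basic Hodge numbers}
\subjclass[2020]{Primary: 32G07; Secondary: 53C12, 53C55}

\begin{abstract}
The stability theorem of Kodaira and Spencer holds for transversely K\"{a}hler foliations if the underlying smooth foliation is kept fixed, and it can fail if the leaves move. We show that, for homologically orientable transversely Hermitian deformations, it can fail only in the presence of certain transverse Killing fields, which we call Euclidean directions. As a consequence, on a closed manifold with finite fundamental group, every small deformation of a transversely K\"{a}hler foliation as a transversely Hermitian foliation carries a smooth family of transverse K\"{a}hler metrics and has constant basic Hodge numbers. In the opposite direction, every closed K\"{a}hler manifold of complex dimension at least two with a nonzero parallel vector field is the leaf space of an unstable foliation.
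\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Stability of transverse K\"{a}hler metrics when the leaves move}
Kodaira and Spencer~\cite{KS} proved that the existence of a K\"{a}hler metric is an open condition in families of compact complex manifolds. El~Kacimi~Alaoui~\cite{EK88} extended their theorem to orbifolds, and El~Kacimi~Alaoui and Gmira~\cite{EG} extended it to homologically orientable transversely K\"{a}hler foliations. Ra\'{z}ny~\cite{Ra1} gave another proof, and Rao and Zhang~\cite{RZ} removed the homological orientability. All of these results on foliations assume that the differentiable type is fixed, so that only the transverse complex structure varies. Without this assumption there are counterexamples, due to El~Kacimi~Alaoui and Nicolau~\cite{EN} and to Ra\'{z}ny~\cite[Section~6]{Ra1}. This leaves the problem of finding which foliations are stable under arbitrary deformations. The positive results that we know concern special classes, such as the Reeb flows of Sasakian manifolds studied by Nozawa~\cite{No1}. In this paper we treat foliations of any dimension and codimension, with no condition on the leaves or their closures.

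Let $M$ be a closed connected manifold with universal cover $\wM$, and let $\Gamma=\pi_{1}M$. Let $(\F,J,g)$ be a transversely K\"{a}hler foliation of $M$ with transverse K\"{a}hler form $\omega$. We denote by $\iso$ the Lie algebra of transverse vector fields on $\wM$ which preserve the lifts of $J$ and $g$. Each $X$ in $\iso$ has a \emph{Hamiltonian}, that is, a basic function $h$ on $\wM$ with $dh=\iota_{X}\omega$.
\begin{definition}
An element of $\iso$ is a \emph{Euclidean direction} if it belongs to a $\Gamma$-invariant solvable subalgebra of $\iso$ and its Hamiltonians are unbounded.
\end{definition}
\noindent The model is a translation field on a flat complex torus.

Let $V$ be an open neighborhood of $0$ in $\R^{\ell}$, and let $\{(\F^{t},J^{t},g^{t})\}_{t\in V}$ be a smooth family of transversely Hermitian foliations of $M$. Suppose that $g^{0}$ is transversely K\"{a}hler with K\"{a}hler form $\omega^{0}$. From now on, $\iso$ refers to $(\F^{0},J^{0},g^{0})$. Our main result is the following.
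\begin{theorem}\label{thm:main}
Assume that every $\F^{t}$ is homologically orientable and that $(\F^{0},J^{0},g^{0})$ has no Euclidean direction. Then there are an open neighborhood $V_{1}$ of $0$ and transverse K\"{a}hler forms $\widehat{\omega}^{t}$ of $(\F^{t},J^{t})$ for $t$ in $V_{1}$ such that $\widehat{\omega}^{0}=\omega^{0}$ and $\widehat{\omega}^{t}\to\omega^{0}$ in the $C^{\infty}$-topology as $t\to0$.
\end{theorem}

The spaces of basic forms do not depend continuously on $t$, because the closures of the leaves can jump. We use the method which Nozawa~\cite{No1} introduced for Sasakian metrics. The desired form is placed in the kernel of a smooth family of elliptic operators on $M$ itself, and one proves that this kernel is large enough. In~\cite{No1} the lower bound comes from $H^{1}(M;\C)$ and a characteristic form of the flow. In general the topology of $M$ does not provide such a bound, and the basic Betti numbers of Riemannian foliations can jump~\cite{No2}. Our new ingredient is a way to obtain the bound from the transverse geometry at $t=0$. We show that the limits of basic forms of $\F^{t}$ are the basic forms of $\F^{0}$ invariant under a Lie algebra $\fk$ of transverse Killing fields. We then show that every $\fk$-equivariant cohomology class gives closed basic forms on the nearby foliations. In the absence of Euclidean directions, the hard Lefschetz theorem implies that every invariant class is equivariant.

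\subsection{Invariance of basic Hodge numbers}
Under a stronger hypothesis we get smooth dependence on $t$ and control of the whole basic cohomology.
\begin{theorem}\label{thm:hodge}
Assume that every $\F^{t}$ is homologically orientable and that every element of $\iso$ has a bounded Hamiltonian. Then $V_{1}$ and $\widehat{\omega}^{t}$ in Theorem~\ref{thm:main} can be chosen so that $\widehat{\omega}^{t}$ is smooth in $t$ and
\[
\dim H^{p,q}_{b}(M/\F^{t})=\dim H^{p,q}_{b}(M/\F^{0})
\]
for all $p$, $q$ and all $t$ in $V_{1}$.
\end{theorem}
\noindent For families of Sasakian manifolds, the invariance of basic Hodge numbers was proved by Ra\'{z}ny~\cite{Ra1} after the work of Goertsches, Nozawa and T\"{o}ben~\cite{GNT}. It was extended to $\mathcal{S}$- and $\mathcal{C}$-manifolds in~\cite{Ra2}. Caramello and T\"{o}ben~\cite{CT} proved the invariance of basic Betti numbers of equivariantly formal Killing foliations along the regular deformations of Haefliger and Salem. Barbaro~\cite{Ba} recently applied the elliptic method to explicit deformations of the Tits fibration of a compact Lie group. In Theorem~\ref{thm:hodge} the form of the deformation is not prescribed, and $\F^{t}$ is not assumed to be K\"{a}hler for $t\neq0$.

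\subsection{Foliations with finite fundamental group}
The fundamental group $\pi_{1}(\F)$ of a foliation is a quotient of $\pi_{1}M$ (see Section~\ref{sec:pi1}). For a fiber bundle with connected fibers, it is the fundamental group of the base. When it is finite, all the hypotheses above hold automatically. Let $\{(\F^{t},J^{t},g^{t})\}_{t\in V}$ be any smooth family of transversely Hermitian foliations of $M$ such that $g^{0}$ is transversely K\"{a}hler.
\begin{corollary}\label{cor:finite}
If $\pi_{1}(\F^{0})$ is finite, for example if $M$ is simply connected, then over a neighborhood of $0$ there is a smooth family of transverse K\"{a}hler metrics of $(\F^{t},J^{t})$ extending $g^{0}$, and the basic Hodge numbers are constant.
\end{corollary}
\noindent Indeed, by Lemma~\ref{lem:finite}, all Hamiltonians are bounded and $H^{1}_{b}(M/\F^{0})=0$. By Lemma~\ref{lem:H1}, $\F^{t}$ is then homologically orientable for small $t$. So Theorem~\ref{thm:hodge} applies.

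Ra\'{z}ny~\cite[Question~1.2]{Ra1} asked whether basic Hodge numbers are constant in families of transversely K\"{a}hler foliations. Corollary~\ref{cor:finite}, applied at each parameter, gives an affirmative answer on every closed manifold with finite fundamental group. Examples with infinite fundamental group are given in Section~\ref{sec:ex}.

\subsection{Instability along parallel vector fields}
The simplest Euclidean directions do cause instability.
\begin{theorem}\label{thm:unstable}
Let $B$ be a closed K\"{a}hler manifold of complex dimension at least two with a nonzero parallel vector field. Then there are a principal torus bundle $M\to B$ and a smooth family $\{(\F^{t},J^{t},g^{t})\}_{t\in\R}$ of homologically orientable transversely Hermitian foliations of $M$ with the following properties. At $t=0$ it is the foliation by the fibers with the K\"{a}hler structure of $B$. For $t\neq0$, $(\F^{t},J^{t})$ has no transverse K\"{a}hler metric.
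\end{theorem}
\noindent Thus the hypothesis on Euclidean directions cannot be removed from Theorem~\ref{thm:main}. We do not claim that it is necessary for each individual foliation. For instance, in complex codimension one every transverse Hermitian metric is K\"{a}hler.

\section{Transversely Hermitian foliations}

\subsection{Basic cohomology}
A \emph{transversely Hermitian foliation} $(\F,J,g)$ of complex codimension $n$ is a foliation defined by local submersions to Hermitian manifolds of complex dimension $n$, whose transition maps are holomorphic isometries. It is \emph{transversely K\"{a}hler} if the basic form $\omega=g(J\cdot,\cdot)$ is closed. A \emph{smooth family} is a foliation of $M\times V$ whose leaves lie in the slices $M\times\{t\}$, together with smooth tensors on the family of normal bundles which make each slice transversely Hermitian.

We write $\Omega_{b}(M/\F)$ for the complex of basic forms, and $b^{k}(\F)$, $h^{p,q}(\F)$ for the dimensions of the basic de Rham and Dolbeault cohomology groups. The Fr\"{o}licher spectral sequence gives
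\begin{equation}\label{eq:fro}
b^{k}(\F)\leq\sum_{p+q=k}h^{p,q}(\F).
\end{equation}
Let $\vol=\omega^{n}/n!$, and let $*$ be the transverse Hodge star operator, extended complex linearly. We put $\delta=-{*}d{*}$ and $\Delta=d\delta+\delta d$. Let $L$ be the multiplication by $\omega$, and let $\Lambda$ be its pointwise adjoint. The foliation is \emph{homologically orientable} if $b^{2n}(\F)\neq0$. We use the following known results.
\begin{theorem}\label{thm:known}
Let $(\F,J,g)$ be a transversely Hermitian foliation of $M$.
\begin{enumerate}
\item \textup{(\cite{AL}, \cite{Ma})} If $b^{1}(\F)=0$, then $\F$ is homologically orientable.
\item \textup{(\cite{EH})} If $\F$ is homologically orientable, then there is a linear functional $\int_{\F}$ on $\Omega^{2n}_{b}(M/\F)$ which vanishes on $d\Omega_{b}^{2n-1}(M/\F)$, takes the value $1$ on $\vol$, and is positive on $f\vol$ for every nonzero basic function $f\geq0$.
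\item \textup{(\cite{EK90})} If $\F$ is homologically orientable, then each basic Dolbeault class has a unique representative $\alpha$ with $\partial{*}\alpha=0$.
\end{enumerate}
\end{theorem}
\noindent By (2), $\delta$ is adjoint to $d$ for the inner product $(\alpha,\beta)=\int_{\F}\alpha\wedge*\beta$. The same holds for basic forms with values in a flat bundle with a parallel metric.

\subsection{The fundamental group of a foliation}\label{sec:pi1}
Let $K$ be the normal subgroup of $\Gamma$ generated by the loops which lie in a leaf and have trivial holonomy. We put $\pi_{1}(\F)=\Gamma/K$. This is the fundamental group of the holonomy pseudogroup (see Salem's appendix to~\cite{Mo}).
\begin{lemma}\label{lem:finite}
If $\pi_{1}(\F^{0})$ is finite, then $b^{1}(\F^{0})=0$ and every element of $\iso$ has a bounded Hamiltonian.
\end{lemma}
\begin{proof}
The periods of a closed basic $1$-form vanish on $K$, and hence on $\Gamma$. So the form has a primitive on $M$, which is necessarily basic.

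Let $h$ be a Hamiltonian of $X\in\iso$, and let $\gamma$ be a deck transformation defined by a leafwise loop with trivial holonomy. Since $h$ is basic, $h\circ\gamma-h$ vanishes near the initial point of the lifted loop. This function is a Hamiltonian of $\gamma^{*}X-X$. A transverse Killing field which vanishes on an open set vanishes identically, so $h\circ\gamma=h$. Therefore $h$ descends to the closed manifold $\wM/K$.
\end{proof}

\subsection{The unitary frame bundle}\label{sec:frame}
We recall Molino's construction~\cite{Mo}. Let $G=U(n)$, $\fg=\mathfrak{u}(n)$ and $E=\C^{n}\oplus\fg$. We give $E$ a $G$-invariant inner product which is standard on $\C^{n}$ and makes the two summands orthogonal. After shrinking $V$ to a ball, we identify the bundles of transverse unitary frames of $(\F^{t},J^{t},g^{t})$ with one principal $G$-bundle $P\to M$. The foliation $\F^{t}$ lifts to a $G$-invariant foliation $\G^{t}$ of $P$ of the same dimension. The tautological form and the transverse Chern connection $A^{t}$ form an equivariant $\G^{t}$-basic $1$-form
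\[
\theta^{t}\colon TP\longrightarrow E,
\]
which is surjective at each point, has kernel $T\G^{t}$, and is smooth in $t$. We have
\begin{equation}\label{eq:str}
d\theta^{t}(Z,Z')=-c^{t}(\theta^{t}(Z),\theta^{t}(Z'))
\end{equation}
for a $\G^{t}$-basic map $c^{t}\colon P\to\wedge^{2}E^{*}\otimes E$. For $e$ in $E$, choose vector fields $e^{t}$, smooth in $t$, with $\theta^{t}(e^{t})=e$. The flow of $e^{t}$ preserves $\G^{t}$, because $\theta^{t}$ is basic.

Through the tautological form, a basic $k$-form on $(M,\F^{t})$ corresponds to an equivariant $\G^{t}$-basic map $P\to\wedge^{k}_{\R}(\C^{n})^{*}$, which we call its \emph{coefficient}. We denote the pullback of $P$ to $\wM$ by $\wP$.

\section{Limits of basic forms}\label{sec:limit}

We fix a sequence $t_{i}\to0$ and write $\F^{i}$, $\G^{i}$, $\theta^{i}$ and so on for the objects at $t_{i}$. Convergence always refers to the $C^{\infty}$-topology.

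\subsection{The limit fibration}
Let $\A$ be the algebra of functions on $P$ of the form $\lim f^{i}$, where $f^{i}$ is $\G^{i}$-basic. Its elements are $\G^{0}$-basic, and it contains the components of $c^{0}$. The homogeneity argument in the next proof is Molino's. An intermediate fibration of a similar kind was used by Nozawa~\cite{No2} to prove the continuity of the \'{A}lvarez class.
\begin{proposition}\label{prop:fib}
There are a closed $G$-manifold $W$ and an equivariant fiber bundle $\pi\colon P\to W$ with connected fibers such that $\A=\pi^{*}C^{\infty}(W)$. For large $i$ there are equivariant maps $\pi^{i}\colon P\to W$, constant on the leaves of $\G^{i}$, such that $\pi^{i}\to\pi$. The fields $e^{0}$ project to $W$ and span $TW$.
\end{proposition}
\begin{proof}
The algebra $\A$ is preserved by $G$. It is preserved by the flow of $e^{0}$, because this flow is the limit of the flows of $e^{i}$. These flows and the flows tangent to $\G^{0}$ generate a group which acts transitively on $P$ and preserves $\A$. Hence $\mathcal{D}=\bigcap_{f\in\A}\ker df$ has constant rank. By compactness, $\mathcal{D}=\ker d\Phi$ for some $\Phi\colon P\to\R^{N}$ with components in $\A$. The leaves of $\mathcal{D}$ are the components of the fibers of $\Phi$, so they are compact and have no holonomy. Thus they are the fibers of a bundle $\pi\colon P\to W$. The group $G$ and the flows of the fields $e^{0}$ descend to $W$. We have $\A\subseteq\pi^{*}C^{\infty}(W)$, and $\Phi=\varphi\circ\pi$ for an immersion $\varphi\colon W\to\R^{N}$.

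Take $\G^{i}$-basic maps $\Phi^{i}\to\Phi$. On the normal bundle of $\varphi$, the map $(w,u)\mapsto\varphi(w)+u$ is a local diffeomorphism near the zero section. For large $i$, $\Phi^{i}$ has a unique lift through this map which is close to $(\pi,0)$. The $W$-component $\varpi^{i}$ of the lift is constant on the leaves of $\G^{i}$, and $\varpi^{i}\to\pi$. Hence $\pi^{*}C^{\infty}(W)\subseteq\A$.

By the Mostow--Palais theorem, there is an equivariant embedding $j$ of $W$ in an orthogonal representation of $G$. Averaging $j\circ\varpi^{i}$ over $G$ gives equivariant $\G^{i}$-basic maps which converge to $j\circ\pi$. Their composites with the nearest point retraction onto $j(W)$ are the maps $\pi^{i}$.
\end{proof}

Let $\Omega_{\infty}$ be the space of limits of sequences of $\F^{i}$-basic forms on $M$. It is a subalgebra of $\Omega_{b}(M/\F^{0})$ which is preserved by $d$ and $*$, and it contains $\omega^{0}=\lim\omega^{i}$. An $\F^{0}$-basic form belongs to $\Omega_{\infty}$ if and only if its coefficient has the form $\psi\circ\pi$. Indeed, in that case the forms with coefficients $\psi\circ\pi^{i}$ converge to it.

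\begin{definition}
The sequence $\{t_{i}\}$ is \emph{saturated} if all of its subsequences have the same algebra $\A$.
\end{definition}
\noindent Every sequence has a saturated subsequence. Passing to a subsequence can only enlarge $\A$, and $\A$ is determined by $\mathcal{D}$. So it suffices to take a subsequence for which $\dim W$ is maximal. For a saturated sequence, a limit of $\F^{i}$-basic forms along any subsequence belongs to $\Omega_{\infty}$.

\subsection{Killing fields along the fibers}
We identify each element of $\iso$ with its natural lift to $\wP$. The lifts are exactly the $G$-invariant transverse fields which preserve $\theta^{0}$. Let $\mathcal{K}=\ker d\pi/T\G^{0}$.
\begin{lemma}\label{lem:k}
There is a $\Gamma$-invariant subalgebra $\fk$ of $\iso$ such that, at each point of $\wP$, the evaluation is an isomorphism from $\fk$ onto the fiber of $\mathcal{K}$. An $\F^{0}$-basic form belongs to $\Omega_{\infty}$ if and only if its lift to $\wM$ is $\fk$-invariant.
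\end{lemma}
\begin{proof}
We omit the superscript $0$. Define a connection on $TP/T\G$ by
\[
\theta(\nabla_{Z}X)=(\mathcal{L}_{X}\theta)(Z)=Z(\theta(X))-c(\theta(X),\theta(Z)).
\]
Applying $\mathcal{L}_{X}$ to~\eqref{eq:str}, we find that its curvature $R$ is given by
\[
\theta(R(Z,Z')X)=-(Xc)(\theta(Z),\theta(Z')).
\]
If $\theta(Z)$ is constant, then $\nabla_{Z}X=[Z,X]$ modulo $T\G$. Such fields $Z$ span $TP$ and project to $W$, so $\nabla$ preserves $\mathcal{K}$. Since $c$ is constant on the fibers of $\pi$, the restriction of $\nabla$ to $\mathcal{K}$ is flat.

Taking for $Z$ the fundamental fields of $G$, we see that the parallel transport along a $G$-orbit is given by the action of $G$. The group $\pi_{1}\wP$ is generated by loops in one orbit. Hence the pullback of $\mathcal{K}$ to $\wP$ is trivialized by parallel sections, and these sections are $G$-invariant. They are the transverse fields which are tangent to the fibers over $W$ and preserve $\theta$. So they form a $\Gamma$-invariant subalgebra $\fk$ of $\iso$. Finally, a basic form is $\fk$-invariant if and only if $\fk$ annihilates its coefficient, which means that the coefficient factors through $\pi$.
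\end{proof}

\subsection{Hodge decomposition for the limit complex}
In this subsection $\F^{0}$ is homologically orientable. For a finite dimensional orthogonal representation $U$ of $\Gamma$, put
\[
\Omega_{\infty}(U)=\big(U\otimes\Omega_{b}(\wM/\widetilde{\F}^{0})\big)^{\fk,\Gamma},
\]
where $\fk$ acts trivially on $U$. Thus $\Omega_{\infty}(\R)=\Omega_{\infty}$. This space is preserved by $d$, $*$ and $L$, and its complexification is bigraded. Let $\mathbf{H}_{\infty}(U)$ be the kernel of $\Delta$ on it. The following is a variant of the basic Hodge theorem of~\cite{EH} and~\cite{EK90}.
\begin{lemma}\label{lem:hodge}
The space $\mathbf{H}_{\infty}(U)$ is finite dimensional, and
\[
\Omega_{\infty}(U)=\mathbf{H}_{\infty}(U)\oplus\Delta\Omega_{\infty}(U).
\]
Consequently $H(\Omega_{\infty}(U))\cong\mathbf{H}_{\infty}(U)$, the complexification of $\mathbf{H}_{\infty}(U)$ is bigraded, and $L^{a}\colon H^{n-a}(\Omega_{\infty}(U))\to H^{n+a}(\Omega_{\infty}(U))$ is bijective for $a\geq0$.
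\end{lemma}
\begin{proof}
Let $\Gamma_{0}$ be the image in $\Gamma$ of the fundamental group of a fiber of $\pi$. The components of the fibers of $\wP\to W$ form a $\Gamma/\Gamma_{0}$-covering of $W$. By Lemma~\ref{lem:k}, the coefficients of elements of $\Omega_{\infty}(U)$ are constant on these components. So they are exactly the $G$-invariant sections of a flat bundle over $W$ with fiber $U^{\Gamma_{0}}\otimes\wedge_{\R}(\C^{n})^{*}$.

Let $e_{1},\ldots,e_{2n}$ be an orthonormal basis of $\C^{n}$, and complete it by an orthonormal basis of $\fg$ to a basis $\{e_{a}\}$ of $E$. Since $g^{0}$ is K\"{a}hler, $A^{0}$ is the Levi-Civita connection. By the Weitzenb\"{o}ck formula, $\Delta$ acts on coefficients as $-\sum_{a\leq2n}e_{a}^{0}e_{a}^{0}+\mathcal{R}$. The curvature term $\mathcal{R}$ is a function of $c^{0}$, so it is defined on $W$. On equivariant maps, $-\sum_{a>2n}e^{0}_{a}e^{0}_{a}$ acts as a constant endomorphism $\mathcal{C}$. Hence $\Delta$ is the restriction to invariant sections of
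\[
\square=-\sum_{a}e_{a}^{0}e_{a}^{0}+\mathcal{R}-\mathcal{C}.
\]
This is a $G$-invariant strongly elliptic operator on the closed manifold $W$. For large $\lambda$, $\square+\lambda$ has a compact $G$-invariant inverse. Thus the kernel and the cokernel of $\Delta$ on $\Omega_{\infty}(U)$ have the same finite dimension. Since $\Delta$ is symmetric for $(\cdot,\cdot)$, its kernel meets its image trivially. This proves the decomposition. The other statements follow from the K\"{a}hler identities, which are local.
\end{proof}
\noindent We write $b^{k}_{\infty}$ and $h^{p,q}_{\infty}$ for the dimensions of the graded and bigraded pieces of $\mathbf{H}_{\infty}(\R)\otimes\C$.

\subsection{A Poisson equation for basic functions}
The next lemma is the foliated form of a fact familiar from Gauduchon's work~\cite{Ga}. It needs neither a K\"{a}hler metric nor homological orientability.
\begin{lemma}\label{lem:poisson}
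Let $(\F,J,g)$ be a transversely Hermitian foliation of $M$, and let $Y$ be a transverse vector field. Then the kernel of $\Delta+Y$ on basic functions consists of the constants, and
\[
\Omega^{0}_{b}(M/\F)=(\Delta+Y)\,\Omega^{0}_{b}(M/\F)\oplus\R.
\]
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:fib}, whose proof does not use the K\"{a}hler condition, to the constant family. Then $\Omega^{0}_{b}(M/\F)=C^{\infty}(W)^{G}$. On this space, $-\sum_{a}e_{a}^{0}e_{a}^{0}$ differs from $\Delta+Y$ by a transverse vector field on $M$, whose horizontal lift projects to an invariant field on $W$. So $\Delta+Y$ extends to a $G$-invariant scalar elliptic operator on $W$ without zeroth order term. This operator has index zero. By the maximum principle, its kernel consists of the constants and its image does not contain $1$. Hence the statement holds in $C^{\infty}(W)$, and we average over $G$.
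\end{proof}

\section{Extension of closed basic forms}\label{sec:ext}

We keep the notation of Section~\ref{sec:limit}. In this section, $\F^{0}$ is homologically orientable and has no Euclidean direction.

\subsection{The structure of $\fk$}
\begin{lemma}\label{lem:red}
We have $\fk=\fs\oplus\fz$, where $\fs$ is semisimple and $\fz$ is the center. The group $\Gamma$ preserves an inner product on $\fz$. There is a $\Gamma$-equivariant linear map $X\mapsto h_{X}$ on $\fz$ such that $h_{X}$ is a $\fk$-invariant Hamiltonian of $X$.
\end{lemma}
\begin{proof}
The radical $\fr$ of $\fk$ is $\Gamma$-invariant and solvable, so its elements have bounded Hamiltonians. These Hamiltonians form a finite dimensional space, on which $\Gamma$ preserves the supremum norm and hence an inner product. The orthogonal complement of the constants gives an equivariant linear choice $X\mapsto h_{X}$ of Hamiltonians, and an invariant inner product on $\fr$.

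We claim that every $\Gamma$-invariant subspace $\fm$ of $\fr$ is spanned by elements which have a zero on $\wM$. Let $\fm'$ be the orthogonal complement in $\fm$ of the span of such elements. Suppose that $\fm'\neq0$, and let $S$ be its unit sphere. The function $(x,X)\mapsto h_{X}(x)$ on $\wM\times S$ is $\Gamma$-invariant, so it attains a maximum. At a maximum point we have $X_{x}=0$, which contradicts the definition of $\fm'$. This proves the claim.

Next suppose that $X\in\fk$ vanishes at $x$, and let $u\in\wP$ be a frame at $x$. Then $a=\theta^{0}_{u}(X)$ lies in $\fg$. For $Y$ in $\fk$, the function $\theta^{0}(Y)$ is basic and equivariant. Since $\mathcal{L}_{X}\theta^{0}=0$, we get
\[
\theta^{0}_{u}([X,Y])=X(\theta^{0}(Y))(u)=-a\cdot\theta^{0}_{u}(Y).
\]
The map $\theta^{0}_{u}\colon\fk\to E$ is injective, and $a$ is skew-symmetric on $E$. Thus $\ad X$ is semisimple. Together with the claim, this shows that a $\Gamma$-invariant subspace of $\fr$ which consists of $\ad$-nilpotent elements is central in $\fk$.

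In any real Lie algebra, the elements of $[\fk,\fr]$ are $\ad$-nilpotent~\cite[Chapter~I, \S5.3]{Bou}. Hence $[\fk,\fr]$ is central. It follows that $(\ad X)^{2}=0$ for all $X$ in $\fr$, and so $\fr$ itself is central. Therefore $\fr=\fz$ and $\fk=\fs\oplus\fz$.

Finally, let $X\in\fz$ and $Y\in\fk$. The function $Yh_{X}=\omega^{0}(X,Y)$ is constant, because its differential is $\iota_{[Y,X]}\omega^{0}=0$. It vanishes if $X$ has a zero, and such elements span $\fz$.
\end{proof}

\subsection{Equivariant formality}
Consider the Cartan complex
\[
C=\bigoplus_{j\geq0}C_{j},\qquad C_{j}=\big(S^{j}\fk^{*}\otimes\Omega_{b}(\wM/\widetilde{\F}^{0})\big)^{\fk,\Gamma},
\]
with differential $(d_{\fk}\alpha)(X)=d(\alpha(X))-\iota_{X}\alpha(X)$. Note that $C_{0}=\Omega_{\infty}$. Equivariant basic cohomology was introduced by Goertsches and T\"{o}ben~\cite{GT}. For Hamiltonian actions of compact groups, the next proposition corresponds to a theorem of Lin and Yang~\cite{LY}. Here $\fk$ may be noncompact and may have monodromy. We use the degeneration argument of Blanchard~\cite{Bl} and Deligne~\cite{De}.
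\begin{proposition}\label{prop:formal}
Every closed form in $\Omega_{\infty}$ is the $C_{0}$-component of a $d_{\fk}$-closed element of $C$.
\end{proposition}
\begin{proof}
First we compute the cohomology of $(C_{j},d)$. Let $\{Y_{a}\}$ and $\{Y^{a}\}$ be bases of $\fs$ which are dual for the Killing form. Let $\tau$ be the representation of $\fk$ on $S^{j}\fk^{*}$. We have
\[
S^{j}\fk^{*}=U_{j}\oplus U_{j}',\qquad U_{j}=(S^{j}\fk^{*})^{\fk},
\]
where $U_{j}$ and $U_{j}'$ are the kernel and the image of the Casimir operator $\sum_{a}\tau(Y_{a})\tau(Y^{a})$. Both summands are invariant under $\fk$ and $\Gamma$. The operator $T=\sum_{a}\tau(Y_{a})\otimes\iota_{Y^{a}}$ preserves $C_{j}$, and on $C_{j}$ we have
\[
dT+Td=\sum_{a}\tau(Y_{a})\otimes\mathcal{L}_{Y^{a}}=-\sum_{a}\tau(Y_{a})\tau(Y^{a})\otimes1.
\]
So the $U_{j}'$-valued part of $C_{j}$ is acyclic.

We have $\bigoplus_{j}U_{j}=(S\fs^{*})^{\fs}\otimes S\fz^{*}$. The group $\Gamma$ acts on the first factor through the finite group of outer automorphisms of $\fs$, and it acts orthogonally on $\fz$. Hence $U_{j}$ is an orthogonal representation, and
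\[
H(C_{j},d)=H(\Omega_{\infty}(U_{j})).
\]

Now consider the $d$-closed element $X\mapsto\iota_{X}\omega^{0}$ of $C_{1}$. Its $U_{1}'$-part is exact by the above. Its $U_{1}$-part is its restriction to $\fz$, which is exact in $C_{1}$ by Lemma~\ref{lem:red}. Thus there is $\mu$ in $C_{1}$ with $d_{\fk}(\omega^{0}+\mu)=0$.

Filter $C$ by polynomial degree. The spectral sequence has
\[
E_{2}^{2j,m}=H^{m}(\Omega_{\infty}(U_{j})),\qquad E_{2}^{2j+1,m}=0.
\]
Multiplication by $\omega^{0}+\mu$ commutes with the differentials and induces $L$ on $E_{2}$. Suppose that $E_{r}=E_{2}$ for some $r\geq2$. Let $x\in E_{r}^{p,n-a}$ be primitive, so that $L^{a+1}x=0$. Then $L^{a+1}d_{r}x=0$, and $d_{r}x$ lies in $E_{r}^{p+r,n-(a+r-1)}$. By Lemma~\ref{lem:hodge}, $L^{a+r-1}$ is injective on this space. Since $a+r-1\geq a+1$, we get $d_{r}x=0$. The Lefschetz decomposition then gives $d_{r}=0$.

So the spectral sequence degenerates at $E_{2}$, and $H(C,d_{\fk})\to H(\Omega_{\infty})$ is surjective. An exact form $d\gamma$ with $\gamma\in\Omega_{\infty}$ is the $C_{0}$-component of $d_{\fk}\gamma$. This completes the proof.
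\end{proof}

\subsection{From equivariant forms to the nearby foliations}
The algebra $\fk$ need not act on $\F^{i}$. We therefore pass to the $G$-equivariant cohomology of $W$, which does map to the basic cohomology of $\F^{i}$.

Let $\We(\fg)$ be the Weil algebra of $\fg$, and let $\Omega_{G}(W)$ be the $\fg$-basic subalgebra of $\We(\fg)\otimes\Omega(W)$. For $\beta$ in $\Omega_{G}(W)$, substitute $A^{i}$ and its curvature for the generators of $\We(\fg)$, and pull back the forms on $W$ by $\pi^{i}$. The result is basic for both $G$ and $\G^{i}$. So we obtain cochain maps
\[
w^{i}\colon\Omega_{G}(W)\longrightarrow\Omega_{b}(M/\F^{i}).
\]
We define $w^{0}$ in the same way from $A^{0}$ and $\pi$. Then $w^{i}(\beta)\to w^{0}(\beta)$ for every $\beta$.
\begin{proposition}\label{prop:ext}
Every closed form $\alpha$ in $\Omega_{\infty}$ is a limit of closed $\F^{i}$-basic forms.
\end{proposition}
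\begin{proof}
It suffices to find a closed $\beta$ in $\Omega_{G}(W)$ and $\gamma$ in $\Omega_{\infty}$ such that
\begin{equation}\label{eq:ext}
\alpha=w^{0}(\beta)+d\gamma.
\end{equation}
Indeed, if $\gamma=\lim\gamma^{i}$ with $\gamma^{i}$ basic for $\F^{i}$, then $w^{i}(\beta)+d\gamma^{i}\to\alpha$. To obtain~\eqref{eq:ext} we use Cartan's homotopy for commuting actions (see~\cite[Chapter~4]{GS}). It is valid for arbitrary finite dimensional Lie algebras~\cite{AM}, and we recall it in order to keep track of $\Gamma$.

Let $\mathcal{B}=\We(\fg)\otimes\Omega_{b}(\wP/\widetilde{\G}^{0})$, on which $\fk$ and $\fg$ act and commute. Let $\mathcal{E}$ be the subalgebra of $\We(\fk)\otimes\mathcal{B}$ of elements which are $\Gamma$-invariant and basic for both $\fk$ and $\fg$. By Proposition~\ref{prop:formal} and the isomorphism between the Cartan and Weil models, there is a closed element of $\big(\We(\fk)\otimes\Omega_{b}(\wM/\widetilde{\F}^{0})\big)^{\Gamma}$ which is $\fk$-basic and is sent to $\alpha$ by the augmentation $\We(\fk)\to\R$. Let $y\in\mathcal{E}$ be its pullback to $\wP$.

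The normal bundle of $\widetilde{\G}^{0}$ has a metric given by $\theta^{0}$. Its orthogonal projection onto $\mathcal{K}$, followed by the inverse of the evaluation, is a $\fk$-valued basic $1$-form $\vartheta$. This is a connection for the action of $\fk$, and it is $G$-invariant and $\Gamma$-equivariant. Let $\{a_{b}\}$ be a basis of $\fg$, and let $\{a^{b}\}$ be the dual generators of degree one of $\We(\fg)$. Then
\[
\vartheta'=\vartheta-\sum_{b}a^{b}\,\iota_{a_{b}}\vartheta
\]
is a $\fk$-connection in $\mathcal{B}$ which is $\fg$-basic and $\Gamma$-equivariant.

Let $\vartheta''$ be the tautological connection of $\We(\fk)$. The connection $s\vartheta''+(1-s)\vartheta'$, where $s\in[0,1]$, defines a morphism of differential algebras
\[
m\colon\We(\fk)\otimes\mathcal{B}\longrightarrow\Omega([0,1])\otimes\We(\fk)\otimes\mathcal{B},
\]
which is the identity on $\mathcal{B}$. It commutes with $\Gamma$ and with the contractions by $\fk$ and $\fg$. It restricts to the identity at $s=1$, and it takes values in $\mathcal{B}$ at $s=0$. Integrating $m(y)$ over $[0,1]$, we get $y=y_{0}+dy_{1}$ with $y_{1}\in\mathcal{E}$ and $y_{0}\in\mathcal{E}\cap\mathcal{B}$ closed. By Lemma~\ref{lem:k}, the $\Gamma$-invariant $\fk$-basic elements of $\Omega_{b}(\wP/\widetilde{\G}^{0})$ are the pullbacks of forms on $W$. Hence $y_{0}=\pi^{*}\beta$ for a closed $\beta$ in $\Omega_{G}(W)$.

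Now apply the augmentation of $\We(\fk)$, and substitute $A^{0}$ and its curvature in $\We(\fg)$. Since $A^{0}$ is $\fk$-invariant, this defines a cochain map $\mathcal{E}\to\Omega_{\infty}$. It sends $y$ to $\alpha$ and $y_{0}$ to $w^{0}(\beta)$, which proves~\eqref{eq:ext}.
\end{proof}

\begin{corollary}\label{cor:lower}
If every $\F^{i}$ is homologically orientable, then $b^{k}(\F^{i})\geq b^{k}_{\infty}$ for large $i$.
\end{corollary}
\begin{proof}
Let $\{\alpha_{a}\}$ be a basis of $\mathbf{H}^{k}_{\infty}(\R)$ which is orthonormal for $(\cdot,\cdot)$. The forms $*\alpha_{b}$ are closed, and $\mathbf{H}^{2n}_{\infty}(\R)$ is spanned by $\vol^{0}$. So Lemma~\ref{lem:hodge} gives $\sigma_{ab}$ in $\Omega_{\infty}$ with
\[
\alpha_{a}\wedge*\alpha_{b}=\delta_{ab}\vol^{0}+d\sigma_{ab}.
\]
By Proposition~\ref{prop:ext}, there are closed $\F^{i}$-basic forms $\alpha_{a}^{i}\to\alpha_{a}$ and $\beta_{b}^{i}\to*\alpha_{b}$. Take also $\F^{i}$-basic forms $\sigma^{i}_{ab}\to\sigma_{ab}$. Then
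\[
\alpha^{i}_{a}\wedge\beta^{i}_{b}-d\sigma^{i}_{ab}=f^{i}_{ab}\vol^{i}
\]
for basic functions $f^{i}_{ab}$ which converge uniformly to $\delta_{ab}$. By the positivity in Theorem~\ref{thm:known}~(2), the matrix $\big(\int_{\F^{i}}\alpha^{i}_{a}\wedge\beta^{i}_{b}\big)$ converges to the identity. Hence the basic classes of the forms $\alpha^{i}_{a}$ are linearly independent for large $i$.
\end{proof}

\section{Existence of transverse K\"{a}hler metrics}

\subsection{Elliptic operators on $M$}
A form is \emph{horizontal} for $\F^{t}$ if it is annihilated by the contractions with $T\F^{t}$. Unlike basic forms, horizontal forms are the sections of a smooth family of vector bundles. They were used for Sasakian manifolds in~\cite{GNT} and~\cite{Ra1}, in the same way as below.

Choose a smooth family of complements to $T\F^{t}$. For a horizontal form $\alpha$ we have $d\alpha=d_{\F}\alpha+d_{Q}\alpha$, where $d_{Q}\alpha$ is horizontal and $d_{\F}\alpha$ has exactly one leafwise argument. The form $\alpha$ is basic if and only if $d_{\F}\alpha=0$. Let $\partial_{Q}$ and $\db_{Q}$ be the components of $d_{Q}$ of bidegrees $(1,0)$ and $(0,1)$. Using $J^{t}$ and $g^{t}$, we define
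\begin{align*}
D^{p,q}_{t}\alpha&=(d_{\F}\alpha,\ \db_{Q}\alpha,\ \partial_{Q}{*}\alpha)&&\text{for horizontal $(p,q)$-forms $\alpha$,}\\
D_{t}\alpha&=(d\alpha,\ d\Lambda\alpha)&&\text{for real horizontal $(1,1)$-forms $\alpha$,}\\
D'_{t}(\alpha,f)&=(d\alpha,\ {*}d_{Q}{*}\alpha+f,\ df)&&\text{for horizontal $1$-forms $\alpha$ and functions $f$.}
\end{align*}
The kernels consist of basic forms and functions. In particular, $\ker D_{t}$ is the space of closed real basic $(1,1)$-forms with constant trace.

\begin{lemma}\label{lem:KS}
Let $\mathsf{D}_{t}$ be one of these three families. Fix a Riemannian metric on $M$ to define $L^{2}$-norms.
\begin{enumerate}
\item The dimension of $\ker\mathsf{D}_{t}$ is finite and upper semicontinuous in $t$.
\item If this dimension is constant, then the orthogonal projections onto $\ker\mathsf{D}_{t}$ send smooth families to smooth families.
\item If $t_{i}\to0$, then every $L^{2}$-bounded sequence of elements of $\ker\mathsf{D}_{t_{i}}$ has a subsequence which converges to an element of $\ker\mathsf{D}_{0}$.
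\end{enumerate}
\end{lemma}
\begin{proof}
We check that the symbol of $\mathsf{D}_{t}$ at a covector $\xi\neq0$ is injective. For $D'_{t}$, the component $df$ controls $f$. If $\xi$ is not horizontal, then the symbol of $d_{\F}$ is injective on horizontal forms. Suppose that $\xi$ is horizontal. For $D^{p,q}_{t}$ and $D_{t}'$, the injectivity follows from the ellipticity of the Dolbeault and de Rham complexes of a transversal. For $D_{t}$, the equation $\xi\wedge\alpha=0$ makes $\alpha$ a multiple of $\xi^{1,0}\wedge\xi^{0,1}$, and then $\Lambda\alpha=0$ gives $\alpha=0$.

Thus $\mathsf{D}_{t}^{*}\mathsf{D}_{t}$ is a smooth family of self-adjoint strongly elliptic operators on $M$. Statements (1) and (2) are Theorems~4 and~5 of~\cite{KS}. Statement (3) follows from the elliptic estimates, which are locally uniform in $t$, and Rellich's lemma.
\end{proof}

\begin{lemma}\label{lem:11}
We have $\dim_{\R}\ker D_{t}\geq b^{2}(\F^{t})-2h^{0,2}(\F^{t})$.
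\end{lemma}
\begin{proof}
The right hand side is a lower bound for the dimension of the kernel of the map
\[
H^{2}_{b}(M/\F^{t};\R)\longrightarrow H^{0,2}_{b}(M/\F^{t}),\qquad[\alpha]\longmapsto[\alpha^{0,2}].
\]
We show that every class $[\alpha]$ in this kernel has a representative in $\ker D_{t}$. If $\alpha^{0,2}=\db\beta$, then $\alpha'=\alpha-d(\beta+\overline{\beta})$ is real and of type $(1,1)$. On basic functions, the operator $f\mapsto\Lambda(\sqrt{-1}\partial\db f)$ is a nonzero constant multiple of $\Delta+Y$ for a transverse vector field $Y$. By Lemma~\ref{lem:poisson}, $\alpha'+\sqrt{-1}\partial\db f$ has constant trace for some real basic function $f$.
\end{proof}

\begin{lemma}\label{lem:H1}
If $b^{1}(\F^{0})=0$, then for small $t$ we have $b^{1}(\F^{t})=0$ and $\F^{t}$ is homologically orientable.
\end{lemma}
\begin{proof}
The kernel of $D'_{t}$ consists of the pairs $(\alpha,\delta\alpha)$, where $\alpha$ is a closed basic $1$-form and $\delta\alpha$ is constant. By Lemma~\ref{lem:poisson}, each class in $H^{1}_{b}(M/\F^{t})$ has exactly one such representative. So $\dim\ker D'_{t}=b^{1}(\F^{t})$. We conclude by Lemma~\ref{lem:KS}~(1) and Theorem~\ref{thm:known}~(1).
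\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $\omega^{t}=g^{t}(J^{t}\cdot,\cdot)$, and let $\widehat{\omega}^{t}$ be the $L^{2}$-orthogonal projection of $\omega^{t}$ onto $\ker D_{t}$. It is a closed real basic $(1,1)$-form of $(\F^{t},J^{t})$, and $\widehat{\omega}^{0}=\omega^{0}$.
\begin{proposition}\label{prop:count}
Under the hypotheses of Theorem~\ref{thm:main}, let $t_{i}\to0$ be a saturated sequence. Then for large $i$,
\[
h^{p,q}(\F^{i})=h^{p,q}_{\infty},\qquad\dim_{\R}\ker D_{t_{i}}=h^{1,1}_{\infty}.
\]
Moreover, a subsequence of $\widehat{\omega}^{t_{i}}$ converges to $\omega^{0}$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:known}~(3), we have $h^{p,q}(\F^{i})=\dim\ker D^{p,q}_{t_{i}}$. By Lemma~\ref{lem:KS}~(3), orthonormal systems of a fixed size in these kernels have a subsequence converging to an orthonormal system in $\ker D_{0}^{p,q}$. Since the sequence is saturated, the limit lies in $\Omega_{\infty}\otimes\C$. As $g^{0}$ is K\"{a}hler, the limit consists of harmonic forms. Hence $h^{p,q}(\F^{i})\leq h^{p,q}_{\infty}$ for large $i$. Corollary~\ref{cor:lower} and~\eqref{eq:fro} now give
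\[
b^{k}_{\infty}\leq b^{k}(\F^{i})\leq\sum_{p+q=k}h^{p,q}(\F^{i})\leq\sum_{p+q=k}h^{p,q}_{\infty}=b^{k}_{\infty}.
\]
So all of these inequalities are equalities, and $h^{p,q}(\F^{i})=h^{p,q}_{\infty}$. By Lemma~\ref{lem:11},
\[
\dim_{\R}\ker D_{t_{i}}\geq b^{2}_{\infty}-2h^{0,2}_{\infty}=h^{1,1}_{\infty}.
\]

By the K\"{a}hler identities, a closed $(1,1)$-form is coclosed if and only if its trace is constant. Thus $N=\ker D_{0}\cap\Omega_{\infty}$ is the space of real harmonic $(1,1)$-forms in $\Omega_{\infty}$. It has dimension $h^{1,1}_{\infty}$ and contains $\omega^{0}$. The compactness argument above shows that $\dim\ker D_{t_{i}}\leq\dim N$ for large $i$, so equality holds. Along a subsequence, orthonormal bases of $\ker D_{t_{i}}$ converge to an orthonormal basis of $N$. Along it, $\widehat{\omega}^{t_{i}}$ converges to the projection of $\omega^{0}$ onto $N$, which is $\omega^{0}$.
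\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every sequence $t_{i}\to0$ has a saturated subsequence. By Proposition~\ref{prop:count}, it has a further subsequence along which $\widehat{\omega}^{t_{i}}\to\omega^{0}$. Therefore $\widehat{\omega}^{t}\to\omega^{0}$ as $t\to0$. Since $M$ is compact, $\widehat{\omega}^{t}$ is positive on the normal bundle of $\F^{t}$ for small $t$. So it is a transverse K\"{a}hler form.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hodge}}
The hypothesis excludes Euclidean directions, so Proposition~\ref{prop:count} applies to any saturated sequence $t_{i}\to0$. As in the first paragraph of the proof of Lemma~\ref{lem:red}, the boundedness of the Hamiltonians implies that $\Gamma$ preserves an inner product on the whole of $\fk$.

Let $\alpha$ be a harmonic basic form of $\F^{0}$. Then $\eta\colon X\mapsto\iota_{X}\alpha$ is a basic form with values in the orthogonal flat bundle associated to $\fk^{*}$. We have $(d\eta)(X)=\mathcal{L}_{X}\alpha$. Since Killing fields commute with $\delta$, we have $\delta d\eta=0$. Hence
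\[
(d\eta,d\eta)=(\eta,\delta d\eta)=0,
\]
and $\alpha$ is $\fk$-invariant. So every harmonic basic form belongs to $\Omega_{\infty}$, and $h^{p,q}_{\infty}=h^{p,q}(\F^{0})$.

This holds for every saturated sequence. By Proposition~\ref{prop:count}, the functions $h^{p,q}(\F^{t})$ and $\dim\ker D_{t}$ are therefore constant near $0$. By Lemma~\ref{lem:KS}~(2), $\widehat{\omega}^{t}$ is smooth in $t$. \qed

\section{Examples}\label{sec:ex}

\subsection{Leaf spaces with infinite fundamental group}
Let $\F^{0}$ be given by a fiber bundle $M\to B$ with connected fibers over a closed K\"{a}hler manifold. Then $\iso$ is the Lie algebra of holomorphic Killing fields of the universal cover $\widetilde{B}$. Theorem~\ref{thm:main} applies in the following cases, for any fiber.
\begin{example}
Let $B=Y\times Z$ with the product metric, where $Y$ is simply connected and $Z$ is a compact quotient of a bounded symmetric domain $\widetilde{Z}$. By the de Rham decomposition, $\iso$ is the sum of the algebras of the two factors. By the Borel density theorem, a $\Gamma$-invariant solvable subalgebra projects to a solvable ideal of the semisimple algebra of $\widetilde{Z}$, hence to zero. So its Hamiltonians are functions on $Y$, and there is no Euclidean direction.
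\end{example}
\begin{example}
Let $B$ be aspherical, with any K\"{a}hler metric, and suppose that $\Pi=\pi_{1}B$ has no nontrivial abelian normal subgroup. Then there is no Euclidean direction, by the following argument in the manner of Farb and Weinberger~\cite{FW}.

A $\Pi$-invariant solvable subalgebra generates a connected solvable group $R$ of isometries of $\widetilde{B}$, normalized by $\Pi$. By a theorem of Auslander~\cite[Theorem~8.24]{Rag}, the identity component $S$ of the closure of $R\Pi$ is solvable. The group $\Pi\cap S$ is cocompact in $S$. It is also a solvable normal subgroup of $\Pi$, so it is trivial. Hence $S$ is a torus. By Smith theory, its fixed point set in $\widetilde{B}$ is an acyclic $\Pi$-invariant submanifold. The quotient of this submanifold by $\Pi$ has the cohomology of $B$, so it has full dimension. Thus $S$ is trivial.
\end{example}

\subsection{Torus bundles over K\"{a}hler manifolds with a parallel field}
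We prove Theorem~\ref{thm:unstable} by tilting the fibers of a torus bundle towards the parallel field. The construction is in the spirit of the counterexamples of~\cite{EN} and~\cite[Section~6]{Ra1}.

Let $n=\dim_{\C}B$, and let $v$ be a parallel field of unit length. Let $\alpha$ and $\alpha'$ be the $1$-forms dual to $v$ and $Jv$. Locally $B$ is a K\"{a}hler product $\C\times Y$, with $v$ and $Jv$ tangent to $\C$. The closed $(1,1)$-form
\[
\varepsilon=\omega-\alpha\wedge\alpha'
\]
is locally the K\"{a}hler form of $Y$. Since $n\geq2$, it is semipositive and nowhere zero, so its class is nonzero. We can therefore write $\varepsilon=\sum_{j=1}^{k}\lambda_{j}\varepsilon_{j}$, where $\lambda_{j}\in\R$ and the forms $\varepsilon_{j}$ are closed with integral periods.

Let $M\to B$ be a principal $\R^{k}/\mathbb{Z}^{k}$-bundle with a connection $(\eta_{1},\ldots,\eta_{k})$ such that $d\eta_{j}=\varepsilon_{j}$. Let $\xi_{j}$ be the fundamental fields, and let $\overline{v}$ be the horizontal lift of $v$. Put
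\[
\xi^{t}_{j}=\xi_{j}+t\lambda_{j}\overline{v},\qquad\zeta^{t}=\alpha-t\sum_{j}\lambda_{j}\eta_{j}.
\]
The fields $\xi^{t}_{j}$ commute and satisfy $\eta_{l}(\xi^{t}_{j})=\delta_{lj}$, so they span a foliation $\F^{t}$. Its conormal bundle is spanned by $\zeta^{t}$, $\alpha'$ and the $1$-forms on $Y$. These forms are basic, because $d\zeta^{t}=-t\varepsilon$.

Define $J^{t}$ by declaring $\zeta^{t}+\sqrt{-1}\alpha'$ and the $(1,0)$-forms on $Y$ to be of type $(1,0)$. It is integrable, because $\varepsilon$ is of type $(1,1)$. With $g^{t}=g-\alpha\otimes\alpha+\zeta^{t}\otimes\zeta^{t}$, we obtain a smooth family of transversely Hermitian foliations, which is the given K\"{a}hler structure at $t=0$.

Let $\chi=\eta_{1}\wedge\cdots\wedge\eta_{k}$, and let $\gamma$ be an $\F^{t}$-basic form of degree $2n-1$. The contraction of the top degree form $d\chi\wedge\gamma$ with $\xi^{t}_{1},\ldots,\xi^{t}_{k}$ is, up to sign,
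\[
\Big(\sum_{j}\iota_{\xi_{j}^{t}}\varepsilon_{j}\Big)\wedge\gamma=t\,(\iota_{v}\varepsilon)\wedge\gamma=0.
\]
Hence $\int_{M}\chi\wedge d\gamma=0$. Since $\chi\wedge\vol^{t}$ is a volume form, $\F^{t}$ is homologically orientable.

Suppose that $t\neq0$ and that $\widehat{\omega}$ is a transverse K\"{a}hler form of $(\F^{t},J^{t})$. Then
\[
\varepsilon\wedge\widehat{\omega}^{\,n-1}=-t^{-1}d(\zeta^{t}\wedge\widehat{\omega}^{\,n-1})
\]
is the differential of a basic form, and it is also a positive multiple of $\vol^{t}$ at every point. Multiplying by $\chi$ and integrating over $M$ gives a contradiction. This proves Theorem~\ref{thm:unstable}. \qed

\end{document}
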